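\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\vp{{\varphi}}
\def\hv{{\widehat\varphi}}
\def\w{{\omega}}
\def\g{{\gamma}}
\def\D{{\Delta}}
\def\M{{\mathcal M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Strong converse inequalities for sampling operators]{Three-term strong converse inequalities\\ for sampling operators in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kolomoitsev and Lomako bounded the $L_p$-error of a linear sampling operator $G_n$ from above by a semi-discrete modulus of smoothness $\Omega_s(f,X_n)_p$. Their lower bound contains the integral modulus of smoothness with a negative sign. We remove this term for generalized sampling series of exact order $s$ and show that $\Omega_s(f,X_n)_p$ is bounded by the sum of the $L_p$-errors of three operators $G_n$, $G_{qn}$, $G_{uqn}$. The only exceptions are the schemes of spline interpolation with knots at the nodes, for which the inequality is false. No Bernstein inequality is assumed. Stability is replaced by a weaker condition, which every compactly supported or exponentially decaying kernel satisfies. One term is never enough, and two terms are not enough in general. For arbitrary sampling operators on separated nodes, we prove that $\Omega_s(f,X_n)_p$ is equivalent to the error plus a quantity that depends only on the samples.
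\end{abstract}

\maketitle

\section{Introduction}

Let $\T=[0,1)$, $1\le p<\infty$, and $e(x)=e^{2\pi{\rm i}x}$. The elements of $L_p(\T)$ are complex-valued $1$-periodic functions that are defined at every point; functions which agree only almost everywhere are regarded as different. We write $g\in W_p^s(\T)$ when $g^{(s-1)}$ is absolutely continuous and $g^{(s)}\in L_p(\T)$. For a set of nodes $X_n=(x_k)_{k=1}^n\subset\T$, put
$$
\|f\|_{\ell_p(X_n)}=\Big(\frac1n\sum_{k=1}^n|f(x_k)|^p\Big)^{1/p}.
$$
As usual, $\D_hf=f(\cdot+h)-f$, and $\w_s(f,\delta)_p=\sup_{0<h<\delta}\|\D_h^sf\|_p$ is the integral modulus of smoothness.

A linear sampling operator has the form
\begin{equation}\label{G}
G_n(f)=\sum_{k=1}^nf(x_k)\vp_{k,n}.
\end{equation}
Its error cannot be estimated by $\w_s(f,1/n)_p$ alone, because this modulus does not see the values $f(x_k)$. The classical substitute is the averaged modulus of smoothness~\cite{SP}. Kolomoitsev and Lomako~\cite{KL} found a sharper one,
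\begin{equation}\label{Om}
\Omega_s(f,X_n)_p=\|f_{\g/n,\,r}-f\|_{\ell_p(X_n)}+\w_s(f,1/n)_p,
\end{equation}
where $f_{\delta,r}$ is a Steklov average and $2r\ge s$. Their main theorem, \cite[Theorem~4.1]{KL}, states that a stable operator with approximation order $s$ satisfies
\begin{equation}\label{KL}
K_2\|f_{\g/n,\,r}-f\|_{\ell_p(X_n)}-C\w_s(f,1/n)_p\le\|f-G_n(f)\|_p\le C\,\Omega_s(f,X_n)_p.
\end{equation}
The left-hand side is positive only when the discrete part of~\eqref{Om} dominates. To recover the integral part, they assume a Bernstein inequality and obtain an inverse estimate of weak type. This characterizes the orders $n^{-\alpha}$ with $0<\alpha<s$.

These results have been carried over to $\R^d$ in~\cite{K25}, to Banach lattices in~\cite{K26}, and to weighted algebraic interpolation in~\cite{ACK}, where the lower estimate for the interpolation error again has a negative term. The paper~\cite{K26} is the closest to ours. It deals with operators whose ranges lie in a nested family of spaces with a Bernstein inequality. It relaxes the stability assumption, measures the error in discrete norms as well, and obtains strong converse inequalities, in the sense of Ditzian and Ivanov~\cite{DI}, for certain sampling operators. In the uniform norm, where the error also controls the values at the nodes, Acar and Draganov~\cite{AD} proved a two-term strong converse inequality for sampling series with smooth kernels.

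This leads to the following question: can $\Omega_s(f,X_n)_p$ be bounded by $L_p$-errors alone, at a fixed number of levels comparable with $n$? The most desirable statement, $\|f-G_n(f)\|_p\asymp\Omega_s(f,X_n)_p$, turns out to be false for every sampling operator, even on $C^\infty(\T)$ (Proposition~\ref{one}). What is true for all operators in~\eqref{KL}, with no lower stability assumption, is
\begin{equation}\label{i1}
\Omega_s(f,X_n)_p\asymp\|f-G_n(f)\|_p+d_s(f,X_n)_p,
\end{equation}
where $d_s$ is formed from the divided differences of the samples (Theorem~\ref{thA}).

Our main result removes the last term of~\eqref{i1} for the generalized sampling series
\begin{equation}\label{S}
G_n(f)(x)=\sum_{k\in\Z}f(k/n)\,\vp(nx-k).
\end{equation}
Let $\vp$ be, for instance, \emph{any} bounded kernel with compact support or exponential decay such that $G_n(1)=1$, and let $s$ be its exact approximation order. By Theorem~\ref{thB}, exactly one of the following holds. Either there are integers $u,q\ge2$ such that
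\begin{equation}\label{i2}
\Omega_s(f,X_n)_p\le C\big(\|f-G_n(f)\|_p+\|f-G_{qn}(f)\|_p+\|f-G_{uqn}(f)\|_p\big)
\end{equation}
for all $f\in L_p(\T)$ and $n\in\N$, or $G_n$ is interpolation by splines of degree $s-1$ with knots at the nodes. (For $s=1$ the second case is a one-parameter family of piecewise constant schemes.) The theorem also covers band-limited kernels such as those of Bochner--Riesz and Rogosinski. The kernel need not be smooth, its shifts need not be stable, and the ranges of $G_n$ need not be nested. For stable kernels, the right-hand side of~\eqref{i2} is equivalent to $\Omega_s(f,X_{uqn})_p$, so that~\eqref{KL} becomes a two-sided estimate. We also characterize every monotone order of convergence, the saturation order $n^{-s}$ included.

The number of terms in~\eqref{i2} is optimal (Proposition~\ref{two}). For general kernels we assume that certain shifts of $\hv$ have finitely many common zeros. Without this condition no fixed number of terms is sufficient (Proposition~\ref{many}). We have not been able to decide whether a number of terms depending on the kernel is then sufficient.

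Section~2 lists the assumptions, the results quoted from~\cite{KL}, and examples of kernels. Section~3 contains the auxiliary results, among them two rigidity lemmas on which the main theorem rests. The main results are proved in Section~4, and the examples of Section~5 show that they are sharp.

\section{Main definitions and preliminary results}

Constants denoted by $c$ and $C$ are positive and independent of $f$ and $n$, and $\asymp$ is a two-sided inequality with such constants. We fix $r,s\in\N$ with $s\le2r$. The nodes $0\le x_1<\dots<x_n<1$ are continued by $x_{k+n}=x_k+1$ and are assumed to be separated:
\begin{equation}\label{sep}
x_{k+1}-x_k\ge\g/n,\qquad 0<\g\le1.
\end{equation}
The conditions imposed in~\cite{KL} on the operators~\eqref{G} are
\begin{align}
\|G_n(f)\|_p&\le K_1\|f\|_{\ell_p(X_n)}, &&f\in L_p(\T),\label{c1}\\
\|G_n(f)\|_p&\ge K_2\|f\|_{\ell_p(X_n)}, &&f\in L_p(\T),\label{c2}\\
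\|g-G_n(g)\|_p&\le K_3n^{-s}\|g^{(s)}\|_p, &&g\in W_p^s(\T),\label{c3}
\end{align}
with positive constants independent of $n$. The Steklov average in~\eqref{Om} is
$$
f_{\delta,r}(x)=(-1)^{r+1}\binom{2r}{r}^{-1}\frac2\delta\int_{-\delta/2}^{\delta/2}\sum_{\nu=0}^{r-1}(-1)^\nu\binom{2r}{\nu}f\Big(x+\frac{r-\nu}rt\Big)dt,
$$
and the corresponding $K$-functional is
$$
\mathcal K_s(f,X_n)_p=\inf_{g\in W_p^s(\T)}\big(\|f-g\|_{\ell_p(X_n)}+\|f-g\|_p+n^{-s}\|g^{(s)}\|_p\big).
$$

\begin{lemma}\label{lKL} {\normalfont (See~\cite[Theorems~4.1 and~4.4]{KL}.)}
Let $f\in L_p(\T)$ and let~\eqref{sep} hold. Then
\begin{enumerate}
\item[$(a)$] $\Omega_s(f,X_n)_p\asymp\mathcal K_s(f,X_n)_p$;
\item[$(b)$] $\|f-G_n(f)\|_p\le C\,\Omega_s(f,X_n)_p$ under~\eqref{c1} and~\eqref{c3};
\item[$(c)$] $\Omega_s(f,X_n)_p\le C\big(\|f-G_n(f)\|_p+\w_s(f,1/n)_p\big)$ under~\eqref{c1}--\eqref{c3}.
\end{enumerate}
\end{lemma}

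With $[x_k,\dots,x_{k+s}]f$ denoting the divided difference, we define
$$
d_s(f,X_n)_p=n^{-s}\Big(\frac1n\sum_{k=1}^n\big|[x_k,\dots,x_{k+s}]f\big|^p\Big)^{1/p}.
$$

For the series~\eqref{S} we always take $X_n=(k/n)_{k=0}^{n-1}$ and $\g=1$. In this case $s!\,d_s(f,X_n)_p=\|\D_{1/n}^sf\|_{\ell_p(X_n)}$. Let $\hv(t)=\int_\R\vp(x)e(-tx)\,dx$. We use three conditions on the kernel:
\begin{enumerate}
\item[(K1)] $\vp^*=\sum_{k\in\Z}|\vp(\cdot+k)|$ belongs to $L_p(\T)$, and $\hv$ is of class $C^{s+1}$ near each integer;
\item[(K2)] \eqref{c3} holds, and the order $s$ is exact, i.e., $\hv^{(s)}(l)\ne0$ for some $l\in\Z$;
\item[(K3)] for some $M\in\N$, the functions $\hv(\cdot+a)$, $a\in\Z$, $|a|\le M$, have at most finitely many common zeros in $[0,1)$.
\end{enumerate}
The first part of (K1) is the condition of Jia and Micchelli~\cite{JM}. Some form of exactness is necessary. Indeed, if~\eqref{c3} holds with $s+1$ in place of $s$, as it does for Lagrange interpolation with $p>1$, then $f(x)=e(x)$ violates~\eqref{i2}.

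Put $S_s(t)=\lim_{N\to\infty}\sum_{|l|\le N}(t+l)^{-s}$. We call the kernel \emph{exceptional} if
\begin{equation}\label{exc}
\hv(t)=\frac1{t^s\,(S_s(t)+\kappa)},\qquad t\notin\Z,
\end{equation}
where $\kappa\in\mathbb C$, and $\kappa=0$ if $s\ge2$. For even $s$, this is the fundamental function of cardinal interpolation by splines of degree $s-1$ with integer knots~\cite{Sch}. For odd $s\ge3$ there is no such kernel, because $S_s(1/2)=0$. For $s=1$ we obtain step functions with jumps at the integers; for example, $\kappa=\pi{\rm i}$ gives the indicator function of $[0,1)$.

\begin{example}\label{ex1}
Let $|\vp(x)|\le Ce^{-c|x|}$ and $\hv(l)=\delta_{l,0}$ for $l\in\Z$, which means that $G_n(1)=1$ a.e. Then $\hv$ is real-analytic and not constant, so (K1) and (K3) hold. Let $s$ be the least positive integer such that $\hv^{(s)}(l)\ne0$ for some $l\in\Z$. Computing Fourier coefficients, we get the Strang--Fix identities~\cite{SF}
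$$
\sum_{k\in\Z}(y-k)^\nu\vp(y-k)=\delta_{\nu,0}\quad\text{a.e.},\qquad 0\le\nu<s.
$$
By Taylor's formula, for almost all $x$,
$$
|g(x)-G_n(g)(x)|\le Cn^{1-s}\sum_{i=1}^\infty i^{s-1}e^{-ci}\int_{|y|\le i/n}|g^{(s)}(x+y)|\,dy,
$$
which gives~\eqref{c3}. (The same argument applies to Schwartz kernels satisfying these identities.) Thus (K1)--(K3) hold. This class contains all B-splines, local spline quasi-interpolants, and the kernels of cardinal spline interpolation. Interpolation by splines of even degree with knots at the midpoints is not exceptional, since in that case $t^s\hv(t)$ is antiperiodic.
\end{example}

\begin{example}\label{ex2}
Let $\vp\in L_1(\R)$ and $\{t:\hv(t)\ne0\}=(-\frac12,\frac12)$. Suppose that, near zero, $\hv$ is of class $C^{s+1}$ and $\hv(t)=1+\beta t^s+o(t^s)$ with $\beta\ne0$. The Bochner--Riesz kernels, $\hv(t)=(1-4t^2)_+^\delta$ with $\delta>0$, are of this kind with $s=2$, and so is the Rogosinski kernel. Here $\vp^*$ is bounded by the Plancherel--P\'olya inequality, \eqref{c3} is well known (cf.~\cite{KP} and~\cite[Example~2.2]{KL}), and the only common zero in (K3) is $1/2$. These kernels are not exceptional. They violate~\eqref{c2}, by part $(b)$ of the next lemma.
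\end{example}

Denote by $Z$ the $1$-periodic set
$$
Z=\{\xi\in\R:\ \hv(\xi+a)=0\ \text{ for all }a\in\Z\}.
$$
An integer $q\ge2$ is called \emph{good} if $qZ\cap Z=\varnothing$.

\begin{lemma}\label{lker}
Let {\rm(K1)} hold.
\begin{enumerate}
\item[$(a)$] The operators~\eqref{S} satisfy~\eqref{c1}.
\item[$(b)$] If they satisfy~\eqref{c2}, then $Z=\varnothing$ and {\rm(K3)} holds.
\item[$(c)$] Under {\rm(K2)}, for each $l\in\Z$ there is a function $b_l$, of class $C^1$ near zero, such that
\begin{equation}\label{SF}
\hv(l+t)=\delta_{l,0}+t^sb_l(t),
\end{equation}
and the numbers $\beta_l=b_l(0)$ are not all zero.
\item[$(d)$] Under {\rm(K2)} and {\rm(K3)}, the set $Z$ is finite modulo $1$ and contains no integer, and there are arbitrarily large good $q$. Moreover, $M$ can be chosen so that for every $\xi\in[0,1)\setminus Z$ we have $\hv(\xi+a)\ne0$ for some $|a|\le M$.
\end{enumerate}
\end{lemma}

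\begin{proof}
$(a)$ H\"older's inequality gives
$$
|G_n(f)(x)|^p\le\vp^*(nx)^{p-1}\sum_{k\in\Z}|f(k/n)|^p|\vp(nx-k)|.
$$
Integrating, we get~\eqref{c1} with $K_1=\|\vp^*\|_p$.

$(b)$ Let $\Phi(t,y)=\sum_k\vp(y-k)e(-t(y-k))$. The Fourier coefficients of $\Phi(t,\cdot)$ are $\hv(t+l)$, $l\in\Z$, and
\begin{equation}\label{Zak}
G_n(e(j\,\cdot))(x)=e(jx)\Phi(j/n,nx).
\end{equation}
Hence $\|\Phi(t,\cdot)\|_p\ge K_2$ for rational $t$, and then for all $t$ by dominated convergence. So $Z=\varnothing$, and (K3) follows by compactness.

$(c)$ By~\eqref{Zak} with $j=1$ and~\eqref{c3}, we have $|\hv(l+1/n)-\delta_{l,0}|\le Cn^{-s}$. It remains to use Taylor's formula; note that $\beta_l=\hv^{(s)}(l)/s!$.

$(d)$ The finite sets of common zeros in (K3) decrease with $M$, so they equal $Z\cap[0,1)$ for large $M$. Also $\hv(0)=1$, so $Z\cap\Z=\varnothing$. Let $q$ be divisible by the denominators of all rational points of $Z$. For these points, $qz$ is an integer and so $qz\notin Z$. For irrational $z\in Z$ the numbers $qz$ are distinct modulo $1$, so $qz\in Z$ for only finitely many $q$.
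\end{proof}

\section{Auxiliary results}

\subsection{Divided differences}

Part $(b)$ of the next lemma is a periodic form of a theorem of Favard and de Boor~\cite{Fa,dB}. We include a short proof.

\begin{lemma}\label{ldd}
Let $f\in L_p(\T)$ and let~\eqref{sep} hold.
\begin{enumerate}
\item[$(a)$] We have $d_s(f,X_n)_p\le C\mathcal K_s(f,X_n)_p$.
\item[$(b)$] If also $x_{k+1}-x_k\le C/n$ for all $k$, then there is $g\in C^\infty(\T)$ such that $g=f$ on $X_n$ and $n^{-s}\|g^{(s)}\|_p\le Cd_s(f,X_n)_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $g\in W_p^s(\T)$. By~\eqref{sep} and the explicit formula for divided differences, $d_s(f-g,X_n)_p\le C\|f-g\|_{\ell_p(X_n)}$. Further, $s!\,[x_k,\dots,x_{k+s}]g=\int_\R B_kg^{(s)}$, where $B_k$ is a B-spline supported in $[x_k,x_{k+s}]$ with $\int_\R B_k=1$ and $0\le B_k\le n/\g$; see~\cite[Ch.~5]{DL}. Jensen's inequality gives
$$
\big|[x_k,\dots,x_{k+s}]g\big|^p\le\frac n\g\int_{x_k}^{x_{k+s}}|g^{(s)}|^p,
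$$
so that $d_s(g,X_n)_p\le Cn^{-s}\|g^{(s)}\|_p$. Now take the infimum over $g$.

$(b)$ Let $Q_k$ be the algebraic polynomial of degree less than $s$ that interpolates $f$ at $x_k,\dots,x_{k+s-1}$. Then
$$
Q_{k+1}(x)-Q_k(x)=(x_{k+s}-x_k)\,[x_k,\dots,x_{k+s}]f\,\prod_{i=1}^{s-1}(x-x_{k+i}).
$$
Fix $\eta\in C^\infty[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put
$$
g(x)=Q_k(x)+\eta\Big(\frac{x-x_k}{x_{k+1}-x_k}\Big)\big(Q_{k+1}(x)-Q_k(x)\big),\qquad x\in[x_k,x_{k+1}].
$$
Since $g=Q_k$ near $x_k$, the function $g$ is smooth and interpolates $f$. It is periodic because $Q_{k+n}=Q_k(\cdot-1)$. The Leibniz rule gives $|g^{(s)}|\le C|[x_k,\dots,x_{k+s}]f|$ on $[x_k,x_{k+1}]$, and the estimate follows.
\end{proof}

\subsection{Admissible functions}

In the rest of this section, $G_n$ is the series~\eqref{S} and (K1)--(K3) hold. We treat one residue class of frequencies at a time, as is customary for shift-invariant spaces~\cite{BDR}. Let
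$$
\widetilde f_n(j)=\frac1n\sum_{k=0}^{n-1}f(k/n)e(-jk/n),\qquad j\in\Z.
$$
The $j$th Fourier coefficient of $G_n(f)$ is $\hv(j/n)\widetilde f_n(j)$. Given $f$, $n$, and $j$, we write
$$
t=j/n,\qquad F=\widetilde f_n(j),\qquad F_m(a)=\widetilde f_{mn}(j+an),\qquad m\in\N,\ a\in\Z,
$$
and denote by $\rho_m(a)$ the Fourier coefficient of $f-G_{mn}(f)$ with index $j+an$. The sequence $F_m$ is $m$-periodic, and $F_1(a)=F$. Computing $\widehat f(j+an)$ at the levels $n$ and $mn$, we find that
\begin{equation}\label{id1}
\hv\Big(\frac{t+a}m\Big)F_m(a)=\hv(t+a)F+\rho_1(a)-\rho_m(a).
\end{equation}
Since $X_{mn}\subset X_{umn}$, we also have the aliasing identity
\begin{equation}\label{id2}
F_m(a)=\sum_{i=0}^{u-1}F_{um}(a+im),\qquad u\in\N.
\end{equation}

Let $A$ be the algebra of Fourier transforms of functions in $L_1(\R)$. A function is \emph{regular at} $\xi$ if it coincides near $\xi$ with an element of $A$. Such functions form an algebra, which contains the $C^1$ functions and every function $\hv((t+a)/m)$. Regularity is preserved by affine changes of the variable. By Wiener's lemma~\cite[Ch.~VIII]{Ka}, $1/w$ is regular at $\xi$ if $w$ is regular at $\xi$ and $w(\xi)\ne0$.

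Fix a finite set $\M\subset\N$ and a point $\xi\in\R$. For two expressions depending on $f$, $n$, and $j$, we write $Y_1\doteq Y_2$ if
$$
Y_1-Y_2=\sum_{m\in\M}\sum_{a}w_{m,a}(t)\rho_m(a)\qquad\text{whenever }t=j/n\in U.
$$
Here $U$ is a neighbourhood of $\xi$, the sum is finite, $w_{m,a}\in A$, and neither $U$ nor the functions $w_{m,a}$ depend on $f$, $n$, or $j$. Such relations can be added, and they can be multiplied by functions regular at $\xi$. We say that a function $w$, regular at $\xi$, is \emph{$\M$-admissible at} $\xi$ if $w(t)F\doteq0$.

\begin{lemma}\label{lglue}
Suppose that $t^s$ is $\M$-admissible at $0$, and that for each $\xi\in(0,1)$ some function $w$ with $w(\xi)\ne0$ is $\M$-admissible at $\xi$. Then
$$
\|\D_{1/n}^sf\|_{\ell_p(X_n)}\le C\sum_{m\in\M}\|f-G_{mn}(f)\|_p,\qquad f\in L_p(\T),\quad n\in\N.
$$
\end{lemma}

\begin{proof}
Let $D(t)=(e(t)-1)^s$. Multiplying by $D(t)/t^s$ or by $D/w$, we see that $D$ is $\M$-admissible at every $\xi\in[0,1)$. The corresponding neighbourhoods cover $\R/\Z$. Hence there are finitely many functions $\chi_\nu\in C_c^\infty(\R)$, each supported in one of these neighbourhoods, such that $\sum_\nu\sum_{l\in\Z}\chi_\nu(t+l)=1$.

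For $x\in X_n$, the expression $D(j/n)\widetilde f_n(j)e(jx)$ is $n$-periodic in $j$, and its sum over a period is $\D_{1/n}^sf(x)$. Therefore,
$$
\D_{1/n}^sf(x)=\sum_\nu\sum_{j\in\Z}\chi_\nu(j/n)D(j/n)\widetilde f_n(j)e(jx),\qquad x\in X_n.
$$
By admissibility, the right-hand side is a sum of a fixed number of polynomials
$$
T(x)=\sum_{j\in\Z}\widehat H(j/n)\widehat R(j+an)e(jx),\qquad R=f-G_{mn}(f),\quad m\in\M,
$$
where $H\in L_1(\R)$ does not depend on $f$ or $n$, and $\widehat H$ has compact support. Since $T$ is the convolution of $R(x)e(-anx)$ with $nH(nx)$, we have $\|T\|_p\le\|H\|_{L_1(\R)}\|R\|_p$. The degree of $T$ is at most $Cn$. For such polynomials, the Marcinkiewicz--Zygmund inequality $\|T\|_{\ell_p(X_n)}\le C\|T\|_p$ holds (see, e.g.,~\cite{LMN}), and the proof is complete.
\end{proof}

\begin{lemma}\label{ladm}
Let $m\ge2$ and $\xi\in\R$.
\begin{enumerate}
\item[$(a)$] If $a\equiv a'\pmod m$, then
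$$
W(t)=\hv\Big(\frac{t+a'}m\Big)\hv(t+a)-\hv\Big(\frac{t+a}m\Big)\hv(t+a')
$$
is $\{1,m\}$-admissible at $\xi$.
\item[$(b)$] Suppose that $(\xi+a)/m\notin Z$ for all $a\in\Z$. Then there is a complete system $\mathcal R$ of residues modulo $m$ with $\hv((\xi+a)/m)\ne0$ for all $a\in\mathcal R$. For every such system,
$$
V(t)=1-\sum_{a\in\mathcal R}\frac{\hv(t+a)}{\hv((t+a)/m)}
$$
is $\{1,m\}$-admissible at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, eliminate $F_m(a)=F_m(a')$ from the two identities~\eqref{id1} for $a$ and $a'$. In $(b)$, the system $\mathcal R$ exists by the definition of $Z$. Solve~\eqref{id1} for $F_m(a)$, $a\in\mathcal R$, and substitute the result in $F=\sum_{a\in\mathcal R}F_m(a)$, which follows from~\eqref{id2}.
\end{proof}

\subsection{Two rigidity lemmas}

Put
$$
P(t)=t^s\hv(t).
$$
The first lemma says that two levels control the low frequencies unless $P$ is periodic, that is, unless $\vp$ is a spline with integer knots. It is related to the known rigidity of functions that are refinable with respect to several dilations, cf.~\cite{SZ}, but no such result is used here.

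\begin{lemma}\label{lr1}
If $P$ is not $1$-periodic, then there is an integer $u\ge2$ such that $t^s$ is $\{1,u\}$-admissible at $0$.
\end{lemma}

\begin{proof}
It is enough to find a $\{1,u\}$-admissible function of the form $t^sw_0(t)$, where $w_0$ is regular at $0$ and $w_0(0)\ne0$.

Suppose first that $\beta_l=0$ for all $l\ne0$, so that $\beta_0\ne0$. Let $u$ be a prime exceeding the denominators of all rational points of $Z$. Then Lemma~\ref{ladm}$(b)$ applies with $\xi=0$ and $m=u$, and we may take $0\in\mathcal R$. By~\eqref{SF},
$$
V(t)=t^s\bigg(\frac{u^{-s}b_0(t/u)-b_0(t)}{\hv(t/u)}-\sum_{a\in\mathcal R\setminus\{0\}}\frac{b_a(t)}{\hv((t+a)/u)}\bigg).
$$
At $t=0$ the bracket equals $(u^{-s}-1)\beta_0\ne0$, as required.

Now suppose that $\beta_l\ne0$ for some $l\ne0$, and that the assertion fails. We apply Lemma~\ref{ladm}$(a)$ with $m=u\ge2$. For $a=ul\ne0$ and $a'=0$,
$$
W(t)=t^s\big(\hv(t/u)b_{ul}(t)-u^{-s}b_l(t/u)\hv(t)\big),
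$$
and for nonzero $a\equiv a'\pmod u$,
$$
W(t)=t^s\Big(\hv\Big(\frac{t+a'}u\Big)b_a(t)-\hv\Big(\frac{t+a}u\Big)b_{a'}(t)\Big).
$$
All these brackets must vanish at $t=0$. The first family gives $\beta_{ul}=u^{-s}\beta_l$. Hence $\beta_a=\sigma(a)a^{-s}$ for $a\ne0$, where $\sigma$ takes a constant value $\sigma_+$ on $(0,\infty)$ and a constant value $\sigma_-$ on $(-\infty,0)$. The second family, with $\tau=a/u$ and $\tau+l=a'/u$, now gives
\begin{equation}\label{per}
\sigma(\tau)P(\tau+l)=\sigma(\tau+l)P(\tau),\qquad l\in\Z,
\end{equation}
for all rational $\tau\notin\Z$. By continuity, \eqref{per} holds for all $\tau\notin\Z$.

Choose $l\ne0$ with $\sigma(l)\ne0$, divide~\eqref{per} by $\tau^s$, and let $\tau\to0\pm$. By~\eqref{SF}, $P(\tau+l)/\tau^s\to l^s\beta_l=\sigma(l)$ and $P(\tau)/\tau^s\to1$. Thus $\sigma_+=\sigma_-=1$. Then~\eqref{per} shows that $P$ is $1$-periodic, a contradiction.
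\end{proof}

If $P$ is $1$-periodic, then its zero set is $Z\cup\Z$. In this case the function
$$
\Theta_u(\tau)=\frac1{P(\tau)}-u^{-s}\sum_{i=0}^{u-1}\frac1{P((\tau+i)/u)}
$$
is defined and continuous outside a discrete set. The equations $\Theta_u=0$ are the Kubert identities for $1/P$, and their continuous solutions are classical~\cite{Mi}. Here we also have to take the poles into account.

\begin{lemma}\label{lr2}
If $P$ is $1$-periodic and $\vp$ is not exceptional, then there are an integer $u\ge2$ and an open interval $J$ on which $\Theta_u$ is defined and has no zeros.
\end{lemma}

\begin{proof}
Otherwise every $\Theta_u$ vanishes wherever it is defined. Suppose that $z\in Z$, and let $u$ be good. None of the points $(z+i)/u$ lies in $Z\cup\Z$. So the sum in $\Theta_u(\tau)$ stays bounded as $\tau\to z$, while $|1/P(\tau)|\to\infty$. This is impossible, and hence $Z=\varnothing$.

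Consider the $1$-periodic function $h=1/P-S_s$. Near zero we have $1/P(t)-t^{-s}=-b_0(t)/\hv(t)$, so $h$ extends continuously to $\R$. Since $S_s(\tau)=u^{-s}\sum_{i=0}^{u-1}S_s((\tau+i)/u)$, we obtain
$$
h(\tau)=u^{1-s}\cdot\frac1u\sum_{i=0}^{u-1}h\Big(\frac{\tau+i}u\Big),\qquad u\ge2.
$$
The Riemann sums on the right tend to $\int_0^1h$ as $u\to\infty$. Thus $h=0$ if $s\ge2$, and $h$ is constant if $s=1$. This is~\eqref{exc}, a contradiction.
\end{proof}

\section{Main results}

\subsection{A two-sided estimate for arbitrary nodes}

\begin{theorem}\label{thA}
Let $1\le p<\infty$, and let the operators~\eqref{G} satisfy~\eqref{sep}, \eqref{c1}, and~\eqref{c3}. Then, for all $f\in L_p(\T)$ and $n\in\N$,
$$
\Omega_s(f,X_n)_p\asymp\|f-G_n(f)\|_p+d_s(f,X_n)_p.
$$
\end{theorem}

\begin{proof}
The right-hand side is at most $C\,\Omega_s(f,X_n)_p$ by Lemma~\ref{lKL}$(a)$, $(b)$ and Lemma~\ref{ldd}$(a)$.

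For the converse, rescale a fixed nonzero function from $C_c^\infty(0,1)$ to the interval $(x_k,x_{k+1})$ and extend it periodically. The operator $G_n$ maps this function to zero, so~\eqref{c3} implies $x_{k+1}-x_k\le C/n$. Let $g$ be the function from Lemma~\ref{ldd}$(b)$. Since $g=f$ on $X_n$, we have $G_n(g)=G_n(f)$ and
\begin{equation*}
\begin{split}
\mathcal K_s(f,X_n)_p&\le\|f-G_n(f)\|_p+\|G_n(g)-g\|_p+n^{-s}\|g^{(s)}\|_p\\
&\le\|f-G_n(f)\|_p+Cd_s(f,X_n)_p.
\end{split}
\end{equation*}
Lemma~\ref{lKL}$(a)$ completes the proof.
\end{proof}

\subsection{Strong converse inequalities}

\begin{theorem}\label{thB}
Let $1\le p<\infty$, and let $G_n$ be the series~\eqref{S} with a kernel satisfying {\rm(K1)--(K3)}. The following properties are equivalent:
\begin{enumerate}
\item[$(i)$] $\vp$ is not exceptional;
\item[$(ii)$] there are integers $u,q\ge2$ such that, for all $f\in L_p(\T)$ and $n\in\N$,
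\begin{equation}\label{main}
\Omega_s(f,X_n)_p\le C\big(\|f-G_n(f)\|_p+\|f-G_{qn}(f)\|_p+\|f-G_{uqn}(f)\|_p\big);
\end{equation}
\item[$(iii)$] $\Omega_s(f,X_n)_p\le C\sup_{m\in\N}\|f-G_{mn}(f)\|_p$ for all $f\in L_p(\T)$ and $n\in\N$.
\end{enumerate}
If $(i)$ holds, then one can fix $u$ and take for $q$ any sufficiently large good integer.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By Lemma~\ref{lker}$(a)$ and Theorem~\ref{thA}, it suffices to verify the assumptions of Lemma~\ref{lglue} for $\M=\{1,q,uq\}$. Let $q$ be good and let $\xi\in[0,1)$.

If $\xi\in Z$, then $(\xi+a)/q\notin Z$ for all $a\in\Z$. So the function $V$ of Lemma~\ref{ladm}$(b)$, with $m=q$, is $\M$-admissible at $\xi$, and $V(\xi)=1$. It remains to consider $\xi\notin Z$.

\emph{Case 1: $P$ is not $1$-periodic.} Take $u$ from Lemma~\ref{lr1}. For some $\varepsilon>0$ we have an identity
$$
t^sF=\sum_{m\in\{1,u\}}\sum_{a'}w_{m,a'}(t)\rho_m(a'),\qquad |t|<\varepsilon,
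$$
valid for all $n$ and $j$. Apply it to the pair $(qn,j+an)$ in place of $(n,j)$. This gives
$$
\Big(\frac{t+a}q\Big)^sF_q(a)=\sum_{m\in\{1,u\}}\sum_{a'}w_{m,a'}\Big(\frac{t+a}q\Big)\rho_{mq}(a+a'q),\qquad |t+a|<\varepsilon q.
$$
Multiplying by $q^s\hv((t+a)/q)$ and using~\eqref{id1}, we see that $(t+a)^s\hv(t+a)$ is $\M$-admissible at $\xi$ whenever $|\xi+a|<\varepsilon q$. Let $q>(M+1)/\varepsilon$, with $M$ as in Lemma~\ref{lker}$(d)$. For $\xi=0$ we take $a=0$ and divide by $\hv(t)$, which shows that $t^s$ is admissible. For $\xi\in(0,1)\setminus Z$ we take $|a|\le M$ with $\hv(\xi+a)\ne0$, and the admissible function does not vanish at $\xi$.

\emph{Case 2: $P$ is $1$-periodic.} Take $u$ and $J$ from Lemma~\ref{lr2}, and let $q>1/|J|$. Then there is $a\in\Z$ with $(\xi+a)/q\in J$. If $m\in\M$, $a'\in\Z$, and $P((\xi+a')/m)\ne0$, then~\eqref{id1} and the periodicity of $P$ give
$$
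F_m(a')\doteq\frac{\hv(t+a')}{\hv((t+a')/m)}\,F=\frac{P(t)}{m^sP((t+a')/m)}\,F
$$
near $\xi$. We use this for $(m,a')=(q,a)$ and for $(m,a')=(uq,a+iq)$, $0\le i<u$. By~\eqref{id2},
$$
0=F_q(a)-\sum_{i=0}^{u-1}F_{uq}(a+iq)\doteq q^{-s}P(t)\,\Theta_u\Big(\frac{t+a}q\Big)F.
$$
The factor $\Theta_u((t+a)/q)$ is regular and nonzero at $\xi$, so $P$ is $\M$-admissible at $\xi$. For $\xi=0$, division by $\hv(t)$ shows that $t^s$ is admissible. For $\xi\in(0,1)\setminus Z$ we have $P(\xi)\ne0$. This proves~\eqref{main} in both cases.

The implication $(ii)\Rightarrow(iii)$ is obvious.

$(iii)\Rightarrow(i)$. Let $\vp$ be given by~\eqref{exc} and let $n\ge2$. Put
$$
f(x)=\lim_{L\to\infty}\sum_{|l|\le L}\frac{e((1+ln)x)}{(1+ln)^s}+\frac\kappa n\,e(x)\mathbf 1_{X_n}(x),\qquad x\in\T.
$$
For $s\ge2$ the series converges absolutely. For $s=1$ it is $e(x)$ times the Fourier series of a function of bounded variation, so it converges everywhere and in $L_2$. Let $N=mn$. Then
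$$
\widetilde f_N(j)=N^{-s}\big(S_s(j/N)+\kappa\big)\quad\text{if}\quad j\equiv1\pmod n,
$$
and $\widetilde f_N(j)=0$ otherwise. By~\eqref{exc}, $\hv(j/N)\widetilde f_N(j)=\widehat f(j)$ for all $j\in\Z$. Thus $G_{mn}(f)=f$ a.e.\ for every $m\in\N$, whereas $\w_s(f,1/n)_p>0$. So $(iii)$ fails.
\end{proof}

Under the assumptions of~\eqref{KL} we obtain an equivalence.

\begin{corollary}\label{cor1}
Let $\vp$ be a non-exceptional kernel satisfying {\rm(K1)}, {\rm(K2)}, and~\eqref{c2}. There is $u\ge2$ such that, for each sufficiently large $q$ and all $f\in L_p(\T)$, $n\in\N$,
$$
\|f-G_n(f)\|_p+\|f-G_{qn}(f)\|_p+\|f-G_{uqn}(f)\|_p\asymp\Omega_s(f,X_{uqn})_p.
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lker}$(b)$, condition (K3) holds and every $q\ge2$ is good. Let $N=uqn$. For $m\in\{n,qn,N\}$ we have $X_m\subset X_N$ and $N/m\le uq$, so that $\mathcal K_s(f,X_m)_p\le C\mathcal K_s(f,X_N)_p$. The upper bound for the errors follows from Lemma~\ref{lKL}$(a)$, $(b)$. Conversely, Lemma~\ref{lKL}$(c)$ gives
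$$
\Omega_s(f,X_N)_p\le C\big(\|f-G_N(f)\|_p+\w_s(f,1/n)_p\big),
$$
and the last term is estimated by~\eqref{main}.
\end{proof}

\subsection{Orders of convergence and saturation}

For the series under consideration, the next result extends~\cite[Corollary~4.3]{KL} from the orders $n^{-\alpha}$, $0<\alpha<s$, to all monotone orders. It requires neither~\eqref{c2} nor a Bernstein inequality.

\begin{corollary}\label{cor2}
Let $\vp$ be a non-exceptional kernel satisfying {\rm(K1)--(K3)}, and let $f\in L_p(\T)$. Then
$$
\sup_{m\ge n}\|f-G_m(f)\|_p\asymp\sup_{m\ge n}\Omega_s(f,X_m)_p.
$$
In particular, for every positive non-increasing sequence $\psi(n)$,
$$
\|f-G_n(f)\|_p=\mathcal O(\psi(n))\quad\Longleftrightarrow\quad\Omega_s(f,X_n)_p=\mathcal O(\psi(n)),
$$
and the same holds with $o$ in place of $\mathcal O$.
\end{corollary}

\begin{proof}
Combine~\eqref{main} with Lemma~\ref{lKL}$(b)$.
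\end{proof}

\begin{corollary}\label{cor3}
Under the assumptions of Corollary~\ref{cor2}, let $1<p<\infty$. Then $\|f-G_n(f)\|_p=\mathcal O(n^{-s})$ if and only if $f$ coincides with some $g\in W_p^s(\T)$ almost everywhere and at all rational points. The error is $o(n^{-s})$ if and only if, in addition, $g$ is constant.
\end{corollary}

\begin{proof}
Sufficiency follows from~\eqref{c3}. Conversely, Corollary~\ref{cor2} gives $\w_s(f,1/n)_p=\mathcal O(n^{-s})$. Hence $f=g$ a.e.\ for some $g\in W_p^s(\T)$, and $g$ is constant if the modulus is $o(n^{-s})$; see~\cite[Ch.~2]{DL}. Since $f-g=0$ a.e., Lemma~\ref{lKL}$(a)$ yields
$$
\|f-g\|_{\ell_p(X_n)}=\Omega_s(f-g,X_n)_p\le\Omega_s(f,X_n)_p+Cn^{-s}\|g^{(s)}\|_p=\mathcal O(n^{-s}).
$$
A rational point $x\in\T$ belongs to infinitely many $X_n$, and for these $n$ we have $|f(x)-g(x)|\le Cn^{1/p-s}$. Thus $f(x)=g(x)$.
\end{proof}

\section{Examples and sharpness of the results}

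We first show that a single $L_p$-error never controls the modulus.

\begin{proposition}\label{one}
Under the assumptions of Theorem~\ref{thA}, for every $n\ge2$,
$$
\inf\frac{\|f-G_n(f)\|_p}{\Omega_s(f,X_n)_p}=0,
$$
where the infimum is taken over all non-constant $f\in C^\infty(\T)$.
\end{proposition}

\begin{proof}
Let $h$ be a non-constant function on $X_n$. Then $d_s(h,X_n)_p>0$, since otherwise the periodic data would lie on an algebraic polynomial. For each $\varepsilon>0$ there is $f\in C^\infty(\T)$ with $f=h$ on $X_n$ and $\|f-G_n(h)\|_p<\varepsilon$. Then $\|f-G_n(f)\|_p<\varepsilon$, while $\Omega_s(f,X_n)_p\ge c\,d_s(h,X_n)_p$ by Theorem~\ref{thA}.
\end{proof}

Two errors are not sufficient either, no matter how the two levels are chosen.

\begin{proposition}\label{two}
There is a non-exceptional Schwartz kernel satisfying {\rm(K1)--(K3)} with $s=2$ and $Z=\varnothing$ that has the following property. For all integers $m_2\ge m_1\ge n\ge16$ there is $f\in L_p(\T)$ such that
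$$
\w_2(f,1/n)_p\ge c\qquad\text{and}\qquad\|f-G_{m_1}(f)\|_p+\|f-G_{m_2}(f)\|_p\le C/n,
$$
where $c$ and $C$ depend only on the kernel.
\end{proposition}

\begin{proof}
Let $\hv$ be a real even $C^\infty$ function that is supported in $[-\frac23,\frac23]$, positive on $[-\frac12,\frac12]$, and equal to $1-t^2$ near zero. We choose it so that its maximum and its minimum over $[0,\frac14]$ are attained at points of $[\frac18,\frac14]$. Conditions (K1) and (K3) are clear, and (K2) holds as in Example~\ref{ex1}.

The function $h(t)=\hv(t)-\hv(tm_1/m_2)$ is non-negative at the point of maximum and non-positive at the point of minimum. So $h(t_0)=0$ for some $t_0\in[\frac18,\frac14]$. Choose $j\in\Z$ with $|j/m_1-t_0|\le1/m_1$. Then $\frac1{16}\le j/m_1<\frac13$ and $|h(j/m_1)|\le C/m_1$. Put
$$
f(x)=\begin{cases}e(jx),&x\in X_{m_1}\cup X_{m_2},\\ \hv(j/m_1)\,e(jx)&\text{elsewhere on }\T.\end{cases}
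$$
By~\eqref{Zak} and the location of the support of $\hv$, we have $G_{m_i}(f)(x)=\hv(j/m_i)e(jx)$ for $i=1,2$. The two errors are therefore $0$ and $|h(j/m_1)|$. On the other hand,
$$
\w_2(f,1/n)_p\ge\|\D_{1/m_1}^2f\|_p=4\hv(j/m_1)\sin^2(\pi j/m_1)\ge c.
$$
This proves the proposition.
\end{proof}

The next example shows that (K3) cannot be omitted from Theorem~\ref{thB}, even if three is replaced by any other fixed number.

\begin{proposition}\label{many}
For every $k\in\N$ there is a non-exceptional Schwartz kernel satisfying {\rm(K1)} and {\rm(K2)} with $s=2$ that has the following property. If $n>2(k+1)$ and $m_1,\dots,m_k\ge n$, then there is $f\in L_p(\T)$ with $\Omega_2(f,X_n)_p>0$ and $\|f-G_{m_i}(f)\|_p=0$ for $i=1,\dots,k$.
\end{proposition}

\begin{proof}
Let $\varepsilon=1/(4k+4)$, and let $\hv\in C^\infty(\R)$ be supported in $[-\varepsilon,\varepsilon]$ and equal to $1-t^2$ near zero. Put $m_0=n$. For each $i$, the set of $j\in\Z$ with $\operatorname{dist}(j/m_i,\Z)\le\varepsilon$ is periodic and has density at most $2\varepsilon+1/n<1/(k+1)$. Hence some $j$ lies in none of these $k+1$ sets. Let $f(x)=e(jx)$ on $\bigcup_{i=0}^kX_{m_i}$, and let $f=0$ elsewhere on $\T$. By~\eqref{Zak}, $G_{m_i}(f)=0=f$ a.e., whereas $\Omega_2(f,X_n)_p=\|f\|_{\ell_p(X_n)}=1$.
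\end{proof}

\begin{remark}
For $p>1$, the failure of Theorem~\ref{thB}$(ii)$ for spline interpolation is not caused by the restriction to multiples of $n$. Let $s$ be even, let $\vp$ be exceptional, and let $f(x)=\sum_{j\ne0}j^{-s}e(jx)$. Comparing Fourier coefficients as in the proof of Theorem~\ref{thB}, we find that
$$
f(x)-G_m(f)(x)=m^{-s}\big(f(mx)-f(0)\big).
$$
Hence $\sup_{m\ge n}\|f-G_m(f)\|_p\asymp n^{-s}$. But $f^{(s-1)}$ is piecewise linear and has a jump, so $\w_s(f,1/n)_p\asymp n^{-s+1-1/p}$. Thus Corollaries~\ref{cor2} and~\ref{cor3} also fail for these kernels.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} T. Acar, B. R. Draganov, A strong converse inequality for generalized sampling operators, Ann. Funct. Anal. \textbf{13} (2022), Paper No.~36.

\bibitem{ACK} L. Angeloni, D. Costarelli, Yu. Kolomoitsev, Sharp error estimates for Lagrange interpolation and Kantorovich-type operators in weighted $L_p$-spaces, arXiv:2611.23326.

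\bibitem{dB} C. de Boor, How small can one make the derivatives of an interpolating function?, J. Approx. Theory \textbf{13} (1975), 105--116.

\bibitem{BDR} C. de Boor, R. A. DeVore, A. Ron, Approximation from shift-invariant subspaces of $L_2(\R^d)$, Trans. Amer. Math. Soc. \textbf{341} (1994), 787--806.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, Constructive Approximation, Springer, 1993.

\bibitem{DI} Z. Ditzian, K. G. Ivanov, Strong converse inequalities, J. Anal. Math. \textbf{61} (1993), 61--111.

\bibitem{Fa} J. Favard, Sur l'interpolation, J. Math. Pures Appl. \textbf{19} (1940), 281--306.

\bibitem{JM} R.-Q. Jia, C. A. Micchelli, Using the refinement equations for the construction of pre-wavelets II: powers of two, in: Curves and Surfaces, Academic Press, 1991, 209--246.

\bibitem{Ka} Y. Katznelson, An Introduction to Harmonic Analysis, 3rd ed., Cambridge University Press, 2004.

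\bibitem{K25} Yu. Kolomoitsev, Special measures of smoothness for approximation by sampling operators in $L_p(\R^d)$, arXiv:2507.00667.

\bibitem{K26} Yu. Kolomoitsev, Approximation by linear sampling operators in Banach spaces, arXiv:2601.19012.

\bibitem{KL} Yu. Kolomoitsev, T. Lomako, Sharp $L_p$-error estimates for sampling operators, J. Approx. Theory \textbf{294} (2023), 105941. Statements are numbered as in arXiv:2202.05034.

\bibitem{KP} Yu. Kolomoitsev, J. Prestin, Approximation properties of periodic multivariate quasi-interpolation operators, J. Approx. Theory \textbf{270} (2021), 105631.

\bibitem{LMN} D. S. Lubinsky, A. M\'at\'e, P. Nevai, Quadrature sums involving $p$th powers of polynomials, SIAM J. Math. Anal. \textbf{18} (1987), 531--544.

\bibitem{Mi} J. Milnor, On polylogarithms, Hurwitz zeta functions, and the Kubert identities, Enseign. Math. \textbf{29} (1983), 281--322.

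\bibitem{Sch} I. J. Schoenberg, Cardinal Spline Interpolation, SIAM, 1973.

\bibitem{SP} B. Sendov, V. A. Popov, The Averaged Moduli of Smoothness, Wiley, 1988.

\bibitem{SF} G. Strang, G. Fix, A Fourier analysis of the finite element variational method, in: Constructive Aspects of Functional Analysis, Cremonese, Rome, 1973, 793--840.

\bibitem{SZ} Q. Sun, Z. Zhang, A characterization of compactly supported both $m$ and $n$ refinable distributions, J. Approx. Theory \textbf{99} (1999), 198--216.

\end{thebibliography}

\end{document}
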